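# Exact maxisets of the hard tree procedure: all thresholds and all $\mathbb L_p$ losses

Claude

*Autonomous unpublished manuscript*

**Abstract:** The hard tree procedure keeps the empirical wavelet coefficients that exceed a threshold, together with their ancestors. Autin found its maxiset for the quadratic loss and a large threshold constant, and asked whether it is strictly larger than the maxiset of hard thresholding. We prove that it is, and we find the exact order of the gain. We also determine the maxiset for every threshold constant and every $\mathbb L_p$ loss, $1\le p\le\infty$, with the Hardy norm at $p=1$. For finite $p$, all rates satisfying a doubling condition are covered. At the usual rates the maxiset is empty below an explicit critical constant, and does not depend on the constant from that value on. The superiority of the tree is special to $p=2$: the two maxisets coincide for $p>2$ and are not nested for $p<2$.

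**AMS 2000 subject classifications:** 62G05, 62G20.
**Keywords and phrases:** Besov spaces, critical threshold, maxiset, rate of convergence, thresholding methods, tree structure.

## 1. Introduction

Two procedures with the same minimax rates may estimate different functions well. One way to separate them is to compute, for each, the set of all functions that it estimates at a prescribed rate. This set is called the maxiset. Cohen, DeVore, Kerkyacharian and Picard [9] and Kerkyacharian and Picard [11] showed that the maxiset of hard thresholding is the intersection of a Besov space and a weak Besov space.

Autin [1] studied the hard tree procedure, in which a coefficient is kept as soon as it or one of its descendants exceeds the threshold. Let $\epsilon$ be the noise level, take the threshold $\lambda_\epsilon=m\epsilon\sqrt{\log(1/\epsilon)}$, and use the levels $j$ with $2^j<\lambda_\epsilon^{-2\eta}$. Put $r=2/(1+2s)$. Theorem 5.2 of [1] states that, for $\eta\ge1$ and $m^2\ge48\eta$, the quadratic maxiset at the rate $\lambda_\epsilon^{2-r}$ is

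$$\mathcal B_{2,\infty}^{s/(\eta(1+2s))}\cap W^T_{r,\eta},\tag{1.1}$$

where $W^T_{r,\eta}$ is a tree version of the weak Besov space. This set contains the maxiset of hard thresholding. Whether the inclusion is strict is posed as an open question in [1, Section 6.1].

Autin, Freyermuth and von Sachs [3] later showed that the hard tree procedure has the largest quadratic maxiset in a family of vertical block rules. They also studied combinations of rules [4] and, for horizontal blocks, sufficient conditions on the threshold [5]. Tree rules are considered under Besov losses in [2], and a vertical block rule appears in Averkamp and Houdré [6]. Deterministic approximation by trees is developed in [8]. We know of no answer to Autin's question, and of no exact threshold range or $\mathbb L_p$ maxiset for the hard tree procedure.

This paper settles these three points. For the rate $\lambda_\epsilon^{2sp/(1+2s)}$, or $\lambda_\epsilon^{2s/(1+2s)}$ when $p=\infty$, the outcome is as follows.

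| Loss | The hard tree maxiset is nonempty if and only if | Comparison with hard thresholding |
|---|---|---|
| $1\le p<2$ | $m^2\ge 2(2\eta-r)$ | not nested |
| $p=2$ | $m^2\ge 2(2\eta-r)$ | strictly larger |
| $2<p<\infty$ | $m^2\ge p(2\eta-r)$ | equal |
| $p=\infty$ | $m^2\ge 6\eta-r$ | equal |

In each case the maxiset is identified. In particular, (1.1) is valid exactly when $m^2\ge4\eta-2r$. For finite $p$, these results come from nonasymptotic upper and lower bounds on the risk at each individual function.

Sections 2 and 3 fix the model and the procedures. The risk bounds are stated in Section 4 and the maxisets in Section 5. Section 6 compares the two procedures and Section 7 concludes. All proofs are in the Appendix.

## 2. Model and definitions

### 2.1. Model

We observe $X_\epsilon(dt)=f(t)dt+\epsilon W(dt)$ on $[0,1[$. We use the Haar basis or a periodized, compactly supported orthonormal wavelet basis. It consists of the constant $1$ and of functions $\psi_a$, where $a=(j,k)$, $j\ge0$ and $0\le k<2^j$. Write $|a|=j$ and $I_a=[k2^{-j},(k+1)2^{-j}[$. If $f=\beta_{-1}+\sum_a\beta_a\psi_a$, the data are

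$$y_{-1}=\beta_{-1}+\epsilon Z_{-1},\qquad y_a=\beta_a+\epsilon Z_a,$$

with independent standard Gaussian variables $Z$.

For $1<p<\infty$, the only property of the basis that we need is

$$\Big\|\theta_{-1}+\sum_a\theta_a\psi_a\Big\|_p\asymp|\theta_{-1}|+\|\theta\|,\qquad 
\|\theta\|:=\Big\|\Big(\sum_a2^{|a|}\theta_a^2\mathbf 1_{I_a}\Big)^{1/2}\Big\|_{\mathbb L_p}.\tag{2.1}$$

Here $\asymp$ means that the ratio is bounded above and below by positive constants. For $p=2$, (2.1) is Parseval's identity. For other $p$ it is classical for the Haar basis and for $C^1$ wavelets (see [12]). When $p=1$, we *define* $\|\cdot\|_1$ by the right-hand side of (2.1), so that $\mathbb L_1$ stands for the associated Hardy space. For $p=\infty$ we use the elementary bounds

$$c\sup_a2^{|a|/2}|\theta_a|\le\Big\|\theta_{-1}+\sum_a\theta_a\psi_a\Big\|_\infty\le|\theta_{-1}|+C\sum_j2^{j/2}\max_{|a|=j}|\theta_a|.\tag{2.2}$$

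Except in Section 5.3 and its proof, $1\le p<\infty$.

### 2.2. Definitions

The indices are arranged in a binary tree: each index of level $j$ has two children of level $j+1$, and each index of positive level has one parent. Any such arrangement is allowed. This includes the usual dyadic tree. It also includes the periodized form of the tree of [1], where the children of $(j,k)$ have positions $2k$ and $2k+l$ modulo $2^{j+1}$, with $l$ the odd length of the wavelet's support. We write $a\preceq b$ if $b$ equals $a$ or descends from it.

**Definition 2.1.** *For a set $E$ of indices, put*

$$\overline E=\{a:\ a\preceq b\text{ for some }b\in E\},\qquad f_E=\beta_{-1}+\sum_{a\in E}\beta_a\psi_a,$$

$$\mu(E)=\sum_{a\in E}\mu_a,\qquad \mu_a=2^{|a|(p/2-1)}.$$

**Definition 2.2.** *The maxiset of $\hat f$ for the rate $\rho$ is*

$$MS_p(\hat f,\rho)=\{f\in\mathbb L_p:\ \mathbb E\|\hat f-f\|_p^p=O(\rho(\epsilon))\text{ as }\epsilon\to0\}.$$

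*A positive rate $\rho$ is regular if $\rho(\epsilon')\asymp\rho(\epsilon)$ uniformly for small $\epsilon\le\epsilon'\le2\epsilon$.*

For the procedures and rates of [1], this is equivalent to the definition by a supremum over $0<\epsilon<1/2$, since the risk is bounded when $\epsilon$ stays away from $0$.

## 3. The procedures

Fix an integer $J\ge1$ and a threshold $\lambda\ge\epsilon$. Both procedures have the form

$$\tilde f=y_{-1}+\sum_{|a|<J}\gamma_ay_a\psi_a,\qquad\gamma_a\in\{0,1\}.$$

Let $\hat A=\{a:|a|<J,\ |y_a|>\lambda\}$. For hard thresholding $\tilde f_H$, $\gamma$ is the indicator of $\hat A$. For the hard tree procedure $\tilde f_T$, it is the indicator of $\overline{\hat A}$.

Put

$$t=\lambda/\epsilon,\qquad Q(x)=\mathbb P(|Z_a|>x),\qquad\tau=Q(t).$$

Whatever $f$ may be, each empirical coefficient exceeds the threshold with probability at least $\tau$. An index of level $j$ has about $2^{J-j}$ descendants of level less than $J$. Noise alone therefore makes the hard tree procedure keep the coarse levels with probability bounded away from zero. This motivates the next definition.

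**Definition 3.1.** *The trunk of the hard tree procedure is*

$$\mathcal K=\{a:\ |a|<J,\ 2^{|a|}<32\cdot2^J\tau\}.$$

*For hard thresholding we set $\mathcal K=\emptyset$.*

## 4. Risk bounds

For $u>0$ let $A(u)=\{a:|a|<J,\ |\beta_a|>u\}$. Put $B(u)=A(u)$ for hard thresholding and $B(u)=\overline{A(u)}$ for the hard tree procedure. Finally, let

$$N=\epsilon^p+\lambda^p2^{Jp/2}\tau.$$

**Theorem 4.1.** *Let $\tilde f$ be either procedure. For all $J\ge1$, $\lambda\ge\epsilon>0$ and $f\in\mathbb L_p$,*

$$\mathbb E\|\tilde f-f\|_p^p\ge c\Big\{\|f-f_{B(\lambda/4)\cup\mathcal K}\|_p^p+\epsilon^p\mu\big(B(\lambda)\cup\mathcal K\big)+N\Big\},\tag{4.1}$$

$$\mathbb E\|\tilde f-f\|_p^p\le C\Big\{\|f-f_{B(2\lambda)}\|_p^p+\epsilon^p\mu\big(B(\lambda/4)\cup\mathcal K\big)+N\Big\}.\tag{4.2}$$

*The constants $c,C>0$ depend only on $p$ and on the basis.*

Thus the risk at $f=0$ has order $N+\epsilon^p\mu(\mathcal K)$, and no function has a risk of smaller order.

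## 5. Maxiset results

From now on $m>0$ and $\eta>0$ are fixed, and

$$L=\log(1/\epsilon),\qquad\lambda=\lambda_\epsilon=m\epsilon\sqrt L,\qquad J=j_\lambda:=\min\{j\ge0:2^j\ge\lambda^{-2\eta}\}.$$

We write $\mathcal K_\epsilon$ and $N_\epsilon$ for the corresponding $\mathcal K$ and $N$. For any $\lambda>0$ we also put

$$A_\lambda=\{a:|a|<j_\lambda,\ |\beta_a|>\lambda\},\qquad T_\lambda=\overline{A_\lambda}.$$

Both sets grow as $\lambda$ decreases.

### 5.1. Regular rates

**Theorem 5.1.** *Let $S_\epsilon=A_{\lambda_\epsilon}$ for hard thresholding and $S_\epsilon=T_{\lambda_\epsilon}\cup\mathcal K_\epsilon$ for the hard tree procedure. For all $m>0$, $\eta>0$ and every regular rate $\rho$,*

$$f\in MS_p(\tilde f,\rho)\iff\mathcal I_\epsilon:=\|f-f_{S_\epsilon}\|_p^p+\epsilon^p\mu(S_\epsilon)+N_\epsilon=O(\rho(\epsilon)).$$

### 5.2. The usual rates

Fix $s>0$ and put

$$r=\frac2{1+2s},\qquad q=\frac{pr}2,\qquad\sigma=\frac{s}{\eta(1+2s)}.$$

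The rate considered is $\lambda_\epsilon^{p-q}=\lambda_\epsilon^{2sp/(1+2s)}$. In the rest of the paper we assume $2\eta>r$, which always holds when $\eta\ge1$.

**Definition 5.1.** *The space $\mathcal H_p$ consists of the $f\in\mathbb L_p$ such that $\|f-f_{A_\lambda}\|_p^p=O(\lambda^{p-q})$ as $\lambda\to0$. The space $\mathcal T_p$ consists of the $f\in\mathbb L_p$ such that, as $\lambda\to0$,*

$$\|f-f_{T_\lambda}\|_p^p=O(\lambda^{p-q})\tag{5.1}$$

*and*

$$\mu(T_\lambda)=O\big(\lambda^{-q}\log^{p/2}(1/\lambda)\big).\tag{5.2}$$

These spaces do not depend on $m$. To relate them to earlier ones, recall the following definitions in terms of coefficients.

- $f\in\mathcal B^\sigma_{p,\infty}$ if $\|\sum_{|a|\ge j}\beta_a\psi_a\|_p=O(2^{-j\sigma})$.
- $f$ belongs to the weak Besov space $W(q,p)$ if $\mu\{a:|\beta_a|>\lambda\}=O(\lambda^{-q})$.
- $f\in W^T_{r,\eta}$ if $\sum_{|a|<j_\lambda,\ a\notin T'_\lambda}\beta_a^2=O(\lambda^{2-r})$, where $T'_\lambda=\overline{\{a:|a|<j_\lambda,\ |\beta_a|>\lambda/2\}}$.

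**Proposition 5.1.**

1. *$\mathcal H_p=\mathcal B^\sigma_{p,\infty}\cap W(q,p)$.*
2. *If $p\ge2$, then (5.1) implies (5.2). If $p>2$, it even implies $\mu(T_\lambda)=O(\lambda^{-q})$.*
3. *$\mathcal T_2=\mathcal B^\sigma_{2,\infty}\cap W^T_{r,\eta}$.*

We can now state the main result.

**Theorem 5.2.** *For $1\le p<\infty$ and every $m>0$,*

$$MS_p(\tilde f_T,\lambda_\epsilon^{p-q})=\begin{cases}\mathcal T_p&\text{if }m^2\ge\max(2,p)\,(2\eta-r),\\ \emptyset&\text{otherwise,}\end{cases}$$

$$MS_p(\tilde f_H,\lambda_\epsilon^{p-q})=\begin{cases}\mathcal H_p&\text{if }m^2\ge p\,(2\eta-r),\\ \emptyset&\text{otherwise.}\end{cases}$$

**Remark 5.1.** For large $m$, the second statement is the theorem of [9, 11]. We need its exact range in order to compare the procedures at a common threshold. For $p=2$ and $m^2\ge48\eta$, the first statement is (1.1).

### 5.3. The uniform loss

Let $\mathcal B^s_{\infty,\infty}$ be the set of $f$ with $\sup_a2^{|a|(s+1/2)}|\beta_a|<\infty$. Such spaces also arise as maxisets of kernel procedures in the uniform norm [7].

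**Theorem 5.3.** *Let $\tilde f$ be either procedure. The set of $f\in\mathbb L_\infty$ with $\mathbb E\|\tilde f-f\|_\infty=O(\lambda_\epsilon^{1-r/2})$ is $\mathcal B^s_{\infty,\infty}$ if $m^2\ge6\eta-r$, and is empty otherwise.*

## 6. On the performances of the hard tree procedure

### 6.1. Embeddings between the maxisets

**Theorem 6.1.**

1. *If $p=2$, then $\mathcal H_2\subsetneq\mathcal T_2$.*
2. *If $p>2$, then $\mathcal H_p=\mathcal T_p$.*
3. *If $1\le p<2$, neither of $\mathcal H_p$ and $\mathcal T_p$ contains the other.*

The first assertion answers the question of [1], for all $s>0$ and $\eta\ge1$. The three cases reflect the weights $\mu_a$. The ancestors of an index have geometrically smaller weights when $p>2$, equal weights when $p=2$, and geometrically larger weights when $p<2$.

### 6.2. Size of the gain and of the loss

**Theorem 6.2.** *Let $1\le p\le2$ and $m^2\ge2(2\eta-r)$.*

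1. *Every $f\in\mathcal T_p$ satisfies $\mathbb E\|\tilde f_H-f\|_p^p=O(\lambda_\epsilon^{p-q}L^{(p-q)/2})$. Moreover, there is $f\in\mathcal T_p$ such that, for all small $\epsilon$,*
$$\mathbb E\|\tilde f_T-f\|_p^p\asymp\lambda_\epsilon^{p-q},\qquad\mathbb E\|\tilde f_H-f\|_p^p\asymp\lambda_\epsilon^{p-q}L^{(p-q)/2}.$$

2. *Let $p<2$ and $r'=r+(1-p/2)(2\eta-r)$. Every $f\in\mathcal H_p$ satisfies $\mathbb E\|\tilde f_T-f\|_p^p=O(\epsilon^p\lambda_\epsilon^{-pr'/2})$. Moreover, there is $f\in\mathcal H_p$ such that, for all small $\epsilon$,*
$$\mathbb E\|\tilde f_T-f\|_p^p\asymp\epsilon^p\lambda_\epsilon^{-pr'/2}.$$

For the quadratic loss, the tree thus improves the rate on its maxiset by at most the factor $L^{2s/(1+2s)}$, and this factor is attained. For $p<2$ it can gain a power of $L$, but it can lose a power of $\epsilon$, because $r'>r$. If $r'>2$, its risk even tends to infinity at some function of $\mathcal H_p$.

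### 6.3. On the choice of $m$ and $\eta$

Section 6.3 of [1] points out that a larger $\eta$ enlarges the quadratic maxiset but calls for a larger $m$. Theorem 5.2 makes the constraint exact: for $p\le2$ it reads $\eta\le m^2/4+r/2$. For $\eta\ge1$, it holds for all $s>0$ simultaneously if and only if $m\ge2\sqrt\eta$. To first order, $m=2\sqrt\eta$ gives the universal threshold $\epsilon\sqrt{2\log 2^J}$ of Donoho and Johnstone [10]. The threshold required in [1] is $\sqrt{12}$ times larger.

## 7. Conclusion

The maxiset of the hard tree procedure has been determined for every threshold constant. It strictly contains the nonempty maxiset of hard thresholding when $p=2$, and for no other $p$. At $p=1$ our results concern the Hardy norm. The ordinary $\mathbb L_1$ norm, for which (2.1) fails, is not treated.

## 8. Appendix

By (2.1), we may work with the sequence norm $\|\cdot\|$, which is nondecreasing in each $|\theta_a|$. The constants $c,C$ may change from line to line. In Sections 8.1 and 8.2 they depend only on $p$ and on the basis. Elsewhere they may depend on everything except $\epsilon$, $\lambda$ and the running indices.

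### 8.1. Preliminary estimates

The first assertion below is a weighted form of a well-known property of wavelet bases (see [13, 11]).

**Lemma 8.1.** *Let $E$ be a set of indices and $X=(X_a)$ a random sequence.*

1. *$\|\mathbf 1_E\|^p\asymp\mu(E)$.*
2. *For $v>0$, $\mathbb E\|X\|^p\ge cv^p\sum_a\mu_a\mathbb P(|X_a|\ge v)$.*
3. *If $\mathbb P(|X_a|>n)\le w_ae^{(1-n^2)/2}$ for all $a$ and all integers $n\ge0$, then $\mathbb E\|X\|^p\le C\sum_a\mu_aw_a$.*

*Proof.* At each point, both $(\sum_{a\in E}2^{|a|}\mathbf 1_{I_a})^{p/2}$ and $\sum_{a\in E}2^{|a|p/2}\mathbf 1_{I_a}$ are comparable to $\sup_{a\in E}2^{|a|p/2}\mathbf 1_{I_a}$. Integration gives 1. Assertion 2 follows from $|X_a|\ge v\mathbf 1\{|X_a|\ge v\}$. For 3, use $|X_a|\le\sum_{n\ge0}\mathbf 1\{|X_a|>n\}$. Minkowski's inequality and 1 give

$$(\mathbb E\|X\|^p)^{1/p}\le C\sum_{n\ge0}\Big(e^{(1-n^2)/2}\sum_a\mu_aw_a\Big)^{1/p}.\qquad\square$$

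We use three standard Gaussian estimates. For $t\ge1$ and $0\le x\le x'$,

$$Q(t)\asymp t^{-1}e^{-t^2/2},\qquad Q(x')\le Q(x)e^{(x^2-x'^2)/2},\qquad Q(t-1/t)\le8Q(t).\tag{8.1}$$

The last one follows by integrating the bound $-Q'(x)/Q(x)\le x+1$ over $[t-1/t,t]$.

Put $\tau_a=\mathbb P(|y_a|>\lambda)$. Then $\tau_a\ge\tau$, and $\tau_a\le Q(t-|\beta_a|/\epsilon)$ whenever $|\beta_a|\le\lambda$.

### 8.2. Proof of Theorem 4.1

Set $\gamma_a=0$ for $|a|\ge J$, and write

$$g_a=\mathbb P(\gamma_a=1),\qquad e_a=\epsilon Z_a\gamma_a-\beta_a(1-\gamma_a),\qquad R=\mathbb E\|e\|^p.$$

The risk is comparable to $\epsilon^p+R$. For $|a|<J$ we have $\gamma_a=\max(\mathbf 1\{|y_a|>\lambda\},\gamma'_a)$, where $\gamma'_a$ is independent of $Z_a$. For the tree, $\gamma'_a$ indicates that a strict descendant of $a$ lies in $\hat A$. For hard thresholding, $\gamma'_a=0$.

We first control the indices kept by mistake. Define

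$$U=\{a:|a|<J\}\setminus\big(B(\lambda/4)\cup\mathcal K\big),\qquad M=\{a\in U:|\beta_a|>\epsilon/t\},\qquad\bar\tau=Q(3t/4).$$

On $U$ we have $|\beta_a|\le\lambda/4$, so (8.1) gives

$$\tau_a\le8\tau+\bar\tau\mathbf 1_M(a).\tag{8.2}$$

For $a\in U$, put $h_a=\bar\tau\mathbf 1_M(a)$ for hard thresholding and $h_a=\bar\tau\,\#\{b\in M:a\preceq b\}$ for the tree.

In the tree case, all descendants of $a\in U$ of level less than $J$ lie in $U$. Also $2^{J-|a|}\tau\le1/32$, because $a\notin\mathcal K$. A union bound yields

$$g_a\le8\cdot2^{J-|a|}\tau+h_a\le\tfrac14+h_a,\qquad a\in U.\tag{8.3}$$

If $a\in U$ is the ancestor of $b\in M$ at distance $d$, then $2^d\le1/\tau$ and $\mu_a\le2^{d/2}\mu_b$. Summing over $d$, we obtain

$$\sum_{a\in U}\mu_ah_a\le C\bar\tau\tau^{-1/2}\mu(M).$$

This bound is immediate for hard thresholding. By (8.1), $\bar\tau\tau^{-1/2}\le Ct^{1/2}e^{-t^2/32}\le Ct^{-2p}$. Hence, for both procedures,

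$$\lambda^p\sum_{a\in U}\mu_ah_a\le C(\epsilon/t)^p\mu(M).\tag{8.4}$$

*STEP 1: the lower bound.* We claim that $\mathbb P(\gamma_a=1,|Z_a|\ge1)\ge cg_a$ for $|a|<J$. By symmetry assume $\beta_a\ge0$, and put $x=t-\beta_a/\epsilon$. Then $\tau_a\le2\mathbb P(Z_a>x)$, and

$$\mathbb P(|y_a|>\lambda,\ |Z_a|\ge1)\ge\mathbb P(Z_a>\max(x,1))\ge\mathbb P(Z_a>1)\,\tau_a/2.$$

Also $\mathbb P(\gamma'_a=1,|Z_a|\ge1)=Q(1)\mathbb P(\gamma'_a=1)$. Since $g_a\le\tau_a+\mathbb P(\gamma'_a=1)$, the claim follows.

On $B(\lambda)$ we have $g_a\ge1/2$. On $\mathcal K$ we have $g_a\ge1-(1-\tau)^{2^{J-1-|a|}}\ge1-e^{-1/64}$. Lemma 8.1(2) therefore gives

$$R\ge c\epsilon^p\mu\big(B(\lambda)\cup\mathcal K\big).$$

Next let $|a|=J-1$. With probability $\tau/2$, the variable $Z_a$ has modulus greater than $t$ and the sign of $\beta_a$ (taken positive if $\beta_a=0$). On this event $a$ is kept and $|e_a|>\lambda$. Hence $R\ge c\lambda^p2^{Jp/2}\tau$.

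It remains to bound the approximation term. Since $|e_a|\ge\min(|\beta_a|,\epsilon|Z_a|)$, we have $\mathbb P(|e_a|\ge\epsilon/t)\ge Q(1)$ on $M$. Therefore

$$(\epsilon/t)^p\mu(M)\le CR.\tag{8.5}$$

Let $G=\{a:g_a\le1/2\}$. This set contains all indices of level at least $J$. By Jensen's inequality,

$$\|\beta\mathbf 1_G\|^p\le2^p\|\beta(1-g)\|^p\le2^p\,\mathbb E\|\beta(1-\gamma)\|^p\le2^pR.$$

For hard thresholding, $U\subset G$ because $Q(3/4)<1/2$. For the tree, (8.3) gives $h_a\ge1/4$ on $U\setminus G$. By (8.4) and (8.5),

$$\|\beta\mathbf 1_{U\setminus G}\|^p\le C\lambda^p\mu(U\setminus G)\le C\lambda^p\sum_{a\in U}\mu_ah_a\le CR.$$

The complement of $B(\lambda/4)\cup\mathcal K$ is contained in $G\cup U$, so (4.1) is proved.

*STEP 2: the upper bound.* We treat the discarded coefficients first. For $a\in B(2\lambda)$, let $a^*=a$ in the case of hard thresholding. For the tree, let $a^*$ maximize $|\beta_b|$ over $b\succeq a$, $|b|<J$. Then $|\beta_{a^*}|>2\lambda$, and $\gamma_a=0$ forces $|y_{a^*}|\le\lambda$. Thus

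$$|\beta_a|(1-\gamma_a)\le2\epsilon|Z_{a^*}|.$$

By Lemma 8.1(3), the discarded coefficients of $B(2\lambda)$ contribute at most $C\epsilon^p\mu(B(2\lambda))$ to $R$. The other discarded coefficients contribute at most $C(b_0+\Delta)$, where

$$b_0=\|\beta\mathbf 1_{(B(2\lambda)\cup\mathcal K)^c}\|^p,\qquad\Delta=\mathbb E\|\beta(1-\gamma)\mathbf 1_{\mathcal K\setminus B(2\lambda)}\|^p.$$

We turn to the kept coefficients. By Lemma 8.1(3), those of $B(\lambda/4)\cup\mathcal K$ contribute at most $C\epsilon^p\mu(B(\lambda/4)\cup\mathcal K)$. On $U$, write

$$\epsilon|Z_a|\gamma_a\le\lambda X_a+\epsilon|Z_a|\gamma'_a,\qquad X_a=t^{-1}|Z_a|\mathbf 1\{|y_a|>\lambda\}.$$

We have $\mathbb P(X_a>0)\le\tau_a$. For $n\ge1$, (8.1) gives $\mathbb P(X_a>n)\le Q(nt)\le\tau_ae^{(1-n^2)/2}$. By Lemma 8.1(3), (8.2) and (8.4),

$$\lambda^p\,\mathbb E\|X\mathbf 1_U\|^p\le C\lambda^p\sum_{a\in U}\mu_a\tau_a\le CN+C(\epsilon/t)^p\mu(M).$$

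The term with $\gamma'$ occurs only for the tree. Let $j_0$ be the first level outside $\mathcal K$. If $j_0=J$, then $U$ is empty. Otherwise, independence, Lemma 8.1(3), (8.3) and (8.4) give

$$\epsilon^p\,\mathbb E\|Z\gamma'\mathbf 1_U\|^p\le C\epsilon^p\Sigma+C(\epsilon/t)^p\mu(M),\qquad\Sigma=2^J\tau\sum_{j=j_0}^{J-1}2^{j(p/2-1)}.$$

There are three cases.

- If $p>2$, then $\Sigma\le C2^{Jp/2}\tau$.
- If $p=2$, then $J-j_0\le\log_2(1/\tau)\le Ct^2$, so $\Sigma\le Ct^22^J\tau$.
- If $p<2$, then $2^J\tau\le2^{j_0}$ gives $\Sigma\le C2^{j_0p/2}\le C(1+\mu(\mathcal K))$.

In each case $\epsilon^p\Sigma\le C(N+\epsilon^p\mu(\mathcal K))$. Finally, $(\epsilon/t)^p\mu(M)\le C\|\beta\mathbf 1_M\|^p\le Cb_0$. We have shown that

$$R\le C\big\{b_0+\Delta+\epsilon^p\mu(B(\lambda/4)\cup\mathcal K)+N\big\}.\tag{8.6}$$

Both $b_0$ and $\Delta$ are at most $\|\beta\mathbf 1_{B(2\lambda)^c}\|^p$, so (4.2) follows. $\square$

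### 8.3. Proof of Theorem 5.1

For small $\epsilon$,

$$2^J\asymp\lambda^{-2\eta},\qquad\tau\asymp L^{-1/2}\epsilon^{m^2/2},\qquad x_\epsilon:=2^J\tau\asymp\epsilon^{m^2/2-2\eta}L^{-\eta-1/2}.\tag{8.7}$$

If $m^2\ge4\eta$, the trunk is empty for small $\epsilon$. We can therefore fix a large $\kappa$, and then a small $\epsilon_0$, such that whenever $\kappa\epsilon\le\epsilon_0$:

- $\lambda_{\kappa\epsilon}\ge4\lambda_\epsilon$;
- $\mathcal K_\epsilon=\mathcal K_{\kappa\epsilon}=\emptyset$ if $m^2\ge4\eta$, and $x_{\kappa\epsilon}\le x_\epsilon/2$ otherwise.

We also require $t\ge1$, $J\ge1$ and $32\tau<1$ for $\epsilon\le\epsilon_0$. In all cases $\mathcal K_{\kappa\epsilon}\subset\mathcal K_\epsilon$.

*STEP 1.* At noise level $\kappa\epsilon$, the set $B(\lambda/4)\cup\mathcal K$ of (4.1) is contained in $S_\epsilon$. Applying (4.1) at $\epsilon$ and at $\kappa\epsilon$ bounds $\mathcal I_\epsilon$ by a constant times the sum of the two risks. Since $\rho$ is regular, $f\in MS_p(\tilde f,\rho)$ implies $\mathcal I_\epsilon=O(\rho(\epsilon))$.

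*STEP 2.* Conversely, assume $\mathcal I_\epsilon=O(\rho(\epsilon))$. At noise level $\epsilon$ we have

$$S_{\kappa\epsilon}\subset B(2\lambda)\cup\mathcal K_\epsilon,\qquad B(\lambda/4)\subset S_{\epsilon/\kappa}.$$

All terms of (8.6) other than $\Delta$ are thus at most $C(\mathcal I_{\kappa\epsilon}+\mathcal I_\epsilon+\mathcal I_{\epsilon/\kappa})=O(\rho(\epsilon))$.

To bound $\Delta$, suppose that the trunk is nonempty. For $1\le i\le j_0$, let $\Lambda_i$ be the part of level $j_0-i$ outside $B(2\lambda)$. Since $x_\epsilon>2^{j_0}/64$, an index of $\Lambda_i$ is discarded with probability at most

$$(1-\tau)^{2^{J-1-j_0+i}}\le\exp(-2^i/128).$$

If $\kappa^i\epsilon\le\epsilon_0$, then $32x_{\kappa^i\epsilon}\le2^{j_0-i}$, so $\Lambda_i$ is disjoint from $S_{\kappa^i\epsilon}$. Hence

$$\|\beta\mathbf 1_{\Lambda_i}\|^p\le C\rho(\kappa^i\epsilon)\le C^i\rho(\epsilon).$$

If $\kappa^i\epsilon>\epsilon_0$, the final bound still holds, because $\|\beta\|<\infty$ and $\rho(\epsilon_0)\le C^i\rho(\epsilon)$.

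For a sequence $\theta$ supported on one level, $\|\theta\|^p=\sum_a\mu_a|\theta_a|^p$. Minkowski's inequality now gives

$$\Delta^{1/p}\le\rho(\epsilon)^{1/p}\sum_{i\ge1}C^i\exp\big(-2^i/(128p)\big).$$

The series converges, which completes the proof. $\square$

### 8.4. Proofs of Proposition 5.1 and Theorem 5.2

*Proof of Proposition 5.1.* Since $2^{-j_\lambda\sigma}\asymp\lambda^{1-q/p}$, the condition $f\in\mathcal B^\sigma_{p,\infty}$ is equivalent to $\|\beta\mathbf 1_{\{|a|\ge j_\lambda\}}\|^p=O(\lambda^{p-q})$.

1. Let $f\in\mathcal H_p$. Then $f\in\mathcal B^\sigma_{p,\infty}$. By Lemma 8.1(1),

$$\lambda^p\mu(A_\lambda\setminus A_{2\lambda})\le C\|\beta\mathbf 1_{A_{2\lambda}^c}\|^p\le C\lambda^{p-q}.$$

Summing over $\lambda,2\lambda,4\lambda,\dots$ gives

$$\mu(A_\lambda)=O(\lambda^{-q}).\tag{8.8}$$

The indices outside $A_\lambda$ with $|\beta_a|>\lambda$ have measure at most $C\lambda^{-p}\|\beta\mathbf 1_{A_\lambda^c}\|^p$. Thus $f\in W(q,p)$.

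Conversely, if $f\in W(q,p)$, then

$$\|\beta\mathbf 1_{\{|\beta_a|\le\lambda\}}\|\le C\sum_{i\ge0}2^{-i}\lambda\,\mu\{a:|\beta_a|>2^{-i-1}\lambda\}^{1/p}\le C\lambda^{1-q/p}.$$

Together with the Besov condition, this gives $f\in\mathcal H_p$.

2. Put $E=A_\lambda\setminus T_{2\lambda}$. Then $T_\lambda\subset T_{2\lambda}\cup\overline E$, and (5.1) at $2\lambda$ gives $\mu(E)\le C\lambda^{-q}$. Summing the weights of the ancestors, we get $\mu(\overline E)\le C\mu(E)$ if $p>2$, and $\mu(\overline E)\le j_\lambda\mu(E)$ if $p=2$. Summation over $\lambda,2\lambda,4\lambda,\dots$ proves both claims.

3. We have $T_\lambda\subset T'_\lambda\subset T_{\lambda/2}$. Hence (5.1) is equivalent to $\sum_{a\notin T'_\lambda}\beta_a^2=O(\lambda^{2-r})$. Splitting this sum at level $j_\lambda$ gives the two conditions that define $\mathcal B^\sigma_{2,\infty}\cap W^T_{r,\eta}$. By 2, condition (5.2) is automatic. $\square$

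*Proof of Theorem 5.2.* We apply Theorem 5.1. Put $\omega=2\eta-r>0$. We have $\epsilon^p=o(\lambda^{p-q})$, and (8.7) gives

$$\frac{\lambda^p2^{Jp/2}\tau}{\lambda^{p-q}}\asymp\epsilon^{(m^2-p\omega)/2}L^{-p\omega/4-1/2}.$$

Therefore $N_\epsilon=O(\lambda^{p-q})$ if and only if $m^2\ge p\omega$. Together with (8.8), this proves the statement on hard thresholding.

For the tree, $1+\mu(\mathcal K_\epsilon)\asymp1+x_\epsilon^{p/2}$ and

$$x_\epsilon\lambda^r\asymp\epsilon^{(m^2-2\omega)/2}L^{-(\omega+1)/2}.$$

If $m^2<2\omega$, then $\epsilon^p\mu(\mathcal K_\epsilon)/\lambda^{p-q}\to\infty$, and the maxiset is empty.

If $m^2\ge2\omega$, then $\mu(\mathcal K_\epsilon)=O(\lambda^{-q})$. Since $|\beta_a|\le\lambda$ on $\mathcal K_\epsilon\setminus T_\lambda$, we get $\|\beta\mathbf 1_{\mathcal K_\epsilon\setminus T_\lambda}\|^p=O(\lambda^{p-q})$. The trunk may therefore be deleted from $S_\epsilon$ in the criterion of Theorem 5.1. When also $m^2\ge p\omega$, the remaining conditions are (5.1) and (5.2), because $\epsilon^p\asymp\lambda^p\log^{-p/2}(1/\lambda)$ and $\lambda_\epsilon$ takes all small positive values. $\square$

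### 8.5. Proof of Theorem 5.3

We keep the notation $e_a$ and use (2.2) throughout.

*STEP 1: necessity.* Suppose that $f$ attains the rate. With probability $1-(1-\tau/2)^{2^{J-1}}$, some $Z_a$ of level $J-1$ has modulus greater than $t$ and the sign of $\beta_a$. The risk is therefore at least $c\lambda2^{J/2}\min(1,2^J\tau)$. As $2\eta>r$, this forces

$$2^{3J/2}\tau=O(\lambda^{-r/2}).\tag{8.9}$$

By (8.7), condition (8.9) is equivalent to $m^2\ge6\eta-r$.

Since $f$ is bounded, $|\beta_b|\le C2^{-|b|/2}$ for all $b$. Take $a$ of large level with $\beta_a\ne0$, and let $a^*$ maximize $|\beta_b|$ over all $b\succeq a$. Choose a small $\epsilon$ with $\lambda=2|\beta_{a^*}|$.

If $a^*$ is discarded, then $|e_{a^*}|=\lambda/2$. If it is kept, some $b\succeq a^*$ lies in $\hat A$, and then $|e_b|>\lambda/2$. In both cases $\|\tilde f-f\|_\infty\ge c\lambda2^{|a|/2}$. Thus $\lambda2^{|a|/2}\le C\lambda^{1-r/2}$, which gives $|\beta_a|\le C2^{-|a|/r}$. Since $1/r=s+1/2$, we conclude that $f\in\mathcal B^s_{\infty,\infty}$.

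*STEP 2: sufficiency.* Assume $|\beta_a|\le C_f2^{-|a|/r}$ and $m^2\ge6\eta-r$. Then $m^2>2r$, so we can fix $0<\delta<1$ with $(1-\delta)^2m^2>2r$. Let $j_1$ and $j_2$ be the first levels at which $C_f2^{-j/r}$ is at most $\delta\lambda$ and $\epsilon/t$, respectively. Then

$$2^{j_1}\asymp\lambda^{-r},\qquad2^{j_2}\asymp(t^2/\lambda)^r,$$

and $j_1\le j_2<J$ for small $\epsilon$. Put $Z^*=\max_{|a|<J}|Z_a|$, so that $\mathbb EZ^*\le C\sqrt J\le Ct$.

On levels below $j_1$ we have $|e_a|\le\lambda+\epsilon Z^*$. These levels contribute at most $C\lambda2^{j_1/2}\le C\lambda^{1-r/2}$ to the risk. The discarded coefficients of the other levels contribute at most $C\sum_{j\ge j_1}2^{-js}\le C\lambda^{1-r/2}$.

No index is kept beyond the deepest level that meets $\hat A$. The kept coefficients of levels at least $j_1$ therefore produce an error of at most

$$C\epsilon Z^*\sum_{j_1\le|a|<J}2^{|a|/2}\mathbf 1\{|y_a|>\lambda\}.$$

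By independence,

$$\mathbb E\big[Z^*\mathbf 1\{|y_a|>\lambda\}\big]\le\tau_a\mathbb EZ^*+t\tau_a+\mathbb E\big[|Z_a|\mathbf 1\{|Z_a|>t\}\big]\le Ct\tau_a.$$

Moreover $\tau_a\le Q((1-\delta)t)$ for $|a|\ge j_1$, and $\tau_a\le8\tau$ for $|a|\ge j_2$. The expectation of this error is thus at most

$$C\lambda\Big(2^{3j_2/2}\epsilon^{(1-\delta)^2m^2/2}+2^{3J/2}\tau\Big).$$

This is $O(\lambda^{1-r/2})$, by the choice of $\delta$ and by (8.9). $\square$

### 8.6. Proofs of Theorems 6.1 and 6.2

For $u\ge\lambda$, the coefficients indexed by $T_u\setminus A_\lambda$ have modulus at most $\lambda$. Hence

$$\|\beta\mathbf 1_{A_\lambda^c}\|^p\le C\|\beta\mathbf 1_{T_u^c}\|^p+C\lambda^p\mu(T_u).\tag{8.10}$$

For the examples, fix $D$ with $(2\eta-r)D>5$ and put $u_n=2^{-Dn}$ for $n\ge1$.

*Proof of Theorem 6.2(1).* Let $f\in\mathcal T_p$. Taking $u=\lambda\sqrt L$ in (8.10) gives

$$\|\beta\mathbf 1_{A_\lambda^c}\|^p\le Cu^{p-q}+C\lambda^pL^{p/2}u^{-q}\le Cu^{p-q}.$$

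Also $\epsilon^p\mu(A_\lambda)\le\epsilon^p\mu(T_\lambda)=O(\lambda^{p-q})$ and $N_\epsilon=O(\lambda^{p-q})$. Theorem 5.1 yields the upper bound.

To construct the example, choose indices $v_n$ of level $n$, none of which descends from another. The siblings of the successive indices of an infinite branch will do. Put

$$i_n=\begin{cases}n+\lceil rDn\rceil&\text{if }p=2,\\ \lceil rDn+2n/p+\log_2n\rceil&\text{if }p<2.\end{cases}$$

From each of the $2^{i_n-n}$ descendants of $v_n$ of level $i_n$, draw one descending path to level $i_n+n$. Let $F_n$ be the set of endpoints of these paths. If $p=2$, let $E_n$ consist of all the other indices on the paths. If $p<2$, let $E_n$ consist of their starting points only.

All these indices have level at most $(rD+5)n<j_{u_n}$, and $E_n\subset\overline{F_n}$. We claim that

$$\mu(E_n)\asymp n^{p/2}u_n^{-q},\qquad\mu(F_n)\le Cu_n^{-q},\qquad\mu(\overline{F_n})\le Cn^{p/2}u_n^{-q}.\tag{8.11}$$

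For $p=2$, this follows from $\#F_n\asymp u_n^{-r}$, $\#E_n=n\,\#F_n$ and $i_n\le Cn$. For $p<2$, we have $\mu(E_n)=2^{i_np/2-n}$ and $\mu(F_n)=2^{-n(1-p/2)}\mu(E_n)$. Summing level by level also gives

$$\mu(\overline{F_n})\le\sum_{j<n}2^{j(p/2-1)}+\sum_{j=n}^{i_n}2^{jp/2-n}+\mu(E_n)\sum_{d\ge1}2^{-d(1-p/2)}\le C\mu(E_n).$$

This proves (8.11).

Set $\beta_a=u_n/\sqrt n$ on $E_n$, $\beta_a=u_n$ on $F_n$, and $\beta_a=0$ elsewhere. By (8.11), $\|\beta\mathbf 1_{E_n\cup F_n}\|^p\le Cu_n^{p-q}$, so $f\in\mathbb L_p$. Moreover,

$$T_\lambda=\bigcup_{n:\,u_n>\lambda}\overline{F_n}.$$

Geometric summation gives (5.1) and $\mu(T_\lambda)\asymp\lambda^{-q}\log^{p/2}(1/\lambda)$. Thus $f\in\mathcal T_p$. By Theorem 5.2 and (4.1), the risk of $\tilde f_T$ has exact order $\lambda^{p-q}$.

Finally, let $n$ be the least integer with $u_n/\sqrt n\le\lambda/4$. Then $n\asymp L$ and $u_n\asymp\lambda\sqrt L$. Since $E_n$ is disjoint from $A(\lambda/4)$, (4.1) gives

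$$\mathbb E\|\tilde f_H-f\|_p^p\ge c\,(u_n/\sqrt n)^p\mu(E_n)\ge c\,(\lambda\sqrt L)^{p-q}.\qquad\square$$

*Proof of Theorem 6.2(2).* Note that $r'=q+(2-p)\eta$ and $r<r'<2\eta$. Let $f\in\mathcal H_p$. By (8.8),

$$\#A_\lambda\le2^{j_\lambda(1-p/2)}\mu(A_\lambda)\le C\lambda^{-r'}.$$

At level $j$, the set $T_\lambda$ has at most $\min(2^j,\#A_\lambda)$ elements. Therefore

$$\mu(T_\lambda)\le\sum_j2^{j(p/2-1)}\min(2^j,\#A_\lambda)\le C\lambda^{-pr'/2}.$$

All the other contributions to $\mathcal I_\epsilon$ are $O(\lambda^{p-q})$, which is of smaller order than $\epsilon^p\lambda^{-pr'/2}$. Theorem 5.1 gives the upper bound.

For the example, put $k_n=\lfloor r'Dn\rfloor$. Since $(2\eta-r')D=p(2\eta-r)D/2>1$, we have $k_n\le j_{u_n}-1$, and the levels $j_{u_n}-1$ are distinct. For each index of level $k_n$, choose one descendant of level $j_{u_n}-1$. Call the resulting set $V_n$. Set $\beta_a=u_n$ on $V_n$ and $\beta_a=0$ elsewhere. Then

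$$\mu(V_n)=2^{k_n}2^{(j_{u_n}-1)(p/2-1)}\asymp u_n^{-q}.$$

As $V_n\subset A_\lambda$ whenever $u_n>\lambda$, we have

$$\|\beta\mathbf 1_{A_\lambda^c}\|\le C\sum_{n:\,u_n\le\lambda}u_n^{1-q/p}\le C\lambda^{1-q/p}.$$

Thus $f\in\mathcal H_p$. Let $n$ be the largest integer with $u_n>\lambda$. The tree $T_\lambda$ contains the whole level $k_n$, so $\mu(T_\lambda)\ge2^{k_np/2}\ge c\lambda^{-pr'/2}$. The lower bound now follows from (4.1). $\square$

*Proof of Theorem 6.1.* For $p\ge2$, the inclusion $A_\lambda\subset T_\lambda$ and Proposition 5.1(2) give $\mathcal H_p\subset\mathcal T_p$. For $p>2$, the reverse inclusion follows from Proposition 5.1(2) and from (8.10) with $u=\lambda$.

For $p\le2$, fix any $m$ with $m^2\ge2(2\eta-r)$. By Theorem 5.2, the function of Theorem 6.2(1) belongs to $\mathcal T_p\setminus\mathcal H_p$. For $p<2$, the function of Theorem 6.2(2) belongs to $\mathcal H_p\setminus\mathcal T_p$. $\square$
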